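\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\mm}{{\mathbf m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On the Real Inflection Points of Space Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14P25, 14H50; Secondary 14T90, 14N10}
\keywords{Real Inflection Points, Klein's Theorem, Complete Intersections, Patchworking, Logarithmic Gauss Map}

\begin{abstract}
By a theorem of Klein, at most one third of the inflection points of a non-singular real plane curve are real. We ask whether a restriction of this kind exists for non-singular curves of large genus in $\PP^r$, and answer negatively for every $r\geq 3$. More precisely, we construct:
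\begin{enumerate}
\item Non-singular $M$-curves in $\PP^r$ whose inflection points are all real, and whose genus grows like the square of the degree. This is the order of Castelnuovo's bound.
\item Non-singular real complete intersections of any multidegree $(d_1,\dots,d_{r-1})$ for which the proportion of real inflection points is $1-O(1/\min d_i)$.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

A non-singular plane curve of degree $d\geq2$ has $3d(d-2)$ complex inflection points. When the curve is real, at most $d(d-2)$ of them are real (\cite{Kl76}, see also \cite{Ro98}). This theorem of Klein is the standard example of an enumerative problem whose solutions cannot all be real (\cite{So03}). The bound is sharp, and Brugall\'e and L\'opez de Medrano showed that it is attained by generic curves near a non-singular tropical limit (\cite{BL12}).

Much less is known for a curve of degree $d$ and genus $g$ in $\PP^r$, which has $(r+1)d+r(r+1)(g-1)$ inflection points. For rational curves they can all be real (\cite{So99}, \cite{KS03}, \cite{MTV09}). Linear series on hyperelliptic curves are treated in \cite{BCG19}, and Garay L\'opez found canonical curves of genus four with $30$ real inflection points out of $60$ (\cite{Ga15}). Klein's theorem, however, concerns curves whose genus is large compared with the degree, and whose natural analogues in $\PP^r$ are the complete intersections. To our knowledge it was not known, for any $r\geq3$, whether a definite proportion of the inflection points of such curves must be non-real.

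We show that Klein's restriction is particular to the plane. For every $r\geq3$ there are constants $N$ and $K$, depending only on $r$, for which the following holds.
\begin{enumerate}
\item For every $k$, some plane $M$-curve of degree $k$ has a real embedding of degree $Nk$ in $\PP^r$ with only real inflection points (Theorem~\ref{Thm:Exact}).
\item For all $d_1,\dots,d_{r-1}\geq2$, some non-singular real complete intersection of this multidegree has a proportion at least $1-K/\min d_i$ of real inflection points (Theorem~\ref{Thm:CI}).
\end{enumerate}

Both constructions rest on the same observation. If a curve in $(\RR^*)^2$ is mapped to $\PP^r$ by monomials with large exponents, its Wronskian is close to a Vandermonde determinant, whose zeros are $\binom{r+1}{2}$ real fibres of the logarithmic Gauss map. Mikhalkin proved that these fibres are totally real for Harnack curves (\cite{Mi00}). Bertrand, L\'opez de Medrano and Risler localised the generic real fibres at the vertices of a non-singular tropical hypersurface, where the logarithmic Gauss map has degree one (\cite{BLR13}). We use their localisation technique, within the patchworking of Viro (\cite{Vi06}) and Sturmfels (\cite{St94}). Only finitely many local models occur, so the size of the exponents does not depend on the degree of the curve.

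\smallskip

Section 2 fixes the notation for Wronskians and recalls what we need about patchworking.

\smallskip

Section 3 deals with the local model, a line mapped to $\PP^r$ by large monomials.

\smallskip

Section 4 constructs the curves with only real inflection points.

\smallskip

Section 5 treats complete intersections.

\smallskip

Section 6 shows that in $\PP^3$ one of the two degrees may be kept fixed, and lists what remains open.

\section{Preliminaries}\label{Sec:Prelim}

Throughout, $r\geq3$ is fixed and $M=\binom{r+1}{2}$. (The term $M$-curve keeps its usual meaning: a real curve of genus $g$ with $g+1$ real components.)

\subsection{Inflection points}\label{Subsec:Inflection}

Let $C$ be a non-singular connected projective curve of genus $g$, and let $u_0,\dots,u_r$ be non-zero rational functions on $C$. Their {\bf Wronskian}
$$W=\det\Big(\frac{d^ju_i}{dz^j}\Big)_{0\leq i,j\leq r}\,(dz)^M$$
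is a meromorphic $M$-differential, independent of the local coordinate $z$. It is non-zero if and only if the map $\phi=[u_0:\dots:u_r]$ is {\bf non-degenerate}, {\it i.e.}, its image lies in no hyperplane. In this case its divisor has degree $M(2g-2)$.

A point $p\in C$ is an {\bf inflection point} of $\phi$ if some hyperplane has contact of order greater than $r$ with $C$ at $p$. Equivalently, its weight $\ord_pW-(r+1)\min_i\ord_pu_i$ is positive. If $\phi$ is an embedding of degree $d$, the sum of the weights is given by Pl\"ucker's formula:
\begin{equation}\label{Eq:Plucker}
(r+1)d+M(2g-2).
\end{equation}

\begin{lemma}\label{Lem:Order}
Suppose that $u_i$ and $u_j$, $i\neq j$, have the same order at $p$. Let $h\geq1$ be the order at $p$ of $u_j/u_i-c$, where $c=(u_j/u_i)(p)$. Then
$$\ord_p\frac{W}{u_0\cdots u_r}\geq h-M.$$
\end{lemma}

\begin{proof}
Expanding the determinant shows that the order of any Wronskian is at least the sum of the orders of the functions minus $M$. Replacing $u_j$ by $u_j-cu_i$ leaves $W$ unchanged and increases this sum by $h$.
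\end{proof}

\subsection{Arcs in a real torus}\label{Subsec:Arcs}

An {\bf arc} is a real analytic embedding $\gamma$ of a compact interval in $(\RR^*)^n$. For a list of exponents $\mm=(m_0,\dots,m_r)$ in $\ZZ^n$, let $u_i$ be the restriction of the monomial $x^{m_i}$ to $\gamma$, and set
$$w_{\gamma,\mm}=\det\big(u_i^{(j)}/u_i\big)_{0\leq i,j\leq r}.$$
This function does not change when the coordinates of the torus are multiplied by non-zero real constants.

\begin{defi}\label{Def:Inflected}
The arc $\gamma$ is {\bf inflected} (with respect to $\mm$) if $w_{\gamma,\mm}$ takes non-zero values of opposite signs at its two ends.
\end{defi}

If an inflected arc lies on a non-singular connected curve, then $[x^{m_0}:\dots:x^{m_r}]$ is non-degenerate on this curve, and has a real inflection point on the arc.

\begin{lemma}\label{Lem:Stability}
Let $F=(F_1,\dots,F_{n-1})$ be real Laurent polynomials which vanish on an arc $\gamma$ and have independent differentials along it. If $\widetilde F$ tends to $F$ among real systems supported in a fixed finite set, then $\{\widetilde F=0\}$ contains arcs $\widetilde\gamma$ tending to $\gamma$ with all their derivatives. In particular $w_{\widetilde\gamma,\mm}\to w_{\gamma,\mm}$ uniformly, and $\widetilde\gamma$ is eventually inflected if $\gamma$ is.
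\end{lemma}

\begin{proof}
Extend the parameter of $\gamma$ to an analytic function $z$ on a neighbourhood of the arc. Then $(z,F)$ is a system of coordinates near the arc, and the implicit function theorem applies.
\end{proof}

The differentials of $\widetilde F$ remain independent along $\widetilde\gamma$, so the lemma can be applied again to a further perturbation.

\subsection{Patchworking}\label{Subsec:Patchworking}

Let $\mathcal T$ be the triangulation of the $(a,b)$-plane cut out by the lines on which $a$, $b$ or $a+b$ is an integer. For a finite set $S\subset\ZZ^2$ and $t>0$, put
\begin{equation}\label{Eq:Viro}
f_t=\sum_{p\in S}c_p\,x^p,\qquad c_{(a,b)}=(-1)^{ab}\,t^{a^2+ab+b^2}.
\end{equation}

Let $\tau$ be a triangle of $\mathcal T$ with vertices $p,p',p''\in S$. The {\bf chart} of $\tau$ is the system of coordinates on the torus given by
$$Z=-\frac{c_{p'}x^{p'}}{c_px^p},\qquad Z'=-\frac{c_{p''}x^{p''}}{c_px^p}.$$
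The exponent $a^2+ab+b^2=\frac12(a^2+b^2+(a+b)^2)$ is strictly greater than its affine interpolation on $\tau$ at every lattice point outside $\tau$. Hence
\begin{equation}\label{Eq:Chart}
f_t/(c_px^p)=1-Z-Z'+R_t(Z,Z'),
\end{equation}
where the coefficients of the Laurent polynomial $R_t$ tend to $0$ with $t$.

Let $\triangle$ be the triangle with vertices $(0,0),(1,0),(0,1)$. The signs in (\ref{Eq:Viro}) form a Harnack distribution, and we will use the following classical fact.

\begin{prop}[\cite{Vi06}, \cite{It95}]\label{Prop:Harnack}
If $S=k\triangle\cap\ZZ^2$ and $t$ is small enough, then $f_t$ defines a non-singular $M$-curve of degree $k$ in $\PP^2$.
\end{prop}

This curve contains no coordinate point. On each side of $k\triangle$ the exponents of $t$ form a strictly convex sequence. By the Newton polygon method, the curve therefore meets each coordinate line in $k$ real points whose coordinates on this line have distinct absolute values.

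\section{Inflection points of a line under large monomials}\label{Sec:Line}

In this section $\mu_0,\dots,\mu_r$ are points of $\RR^2$, and $\mm=\mm(N)$ is a list of points of $\ZZ^2$ such that $m_i/N\to\mu_i$ as $N$ tends to infinity along some sequence.

\begin{lemma}\label{Lem:Vandermonde}
Let $\gamma=(\gamma_1,\gamma_2)$ be a fixed arc and $\ell=(\gamma_1'/\gamma_1,\gamma_2'/\gamma_2)$. Then, uniformly on the arc,
$$N^{-M}w_{\gamma,\mm}\longrightarrow\prod_{i<j}(\mu_j-\mu_i)\cdot\ell.$$
\end{lemma}

\begin{proof}
We have $u_i'/u_i=m_i\cdot\ell$. By induction on $j$, the function $u_i^{(j)}/u_i$ equals $(m_i\cdot\ell)^j$ plus a polynomial of degree less than $j$ in $m_i$, whose coefficients are polynomials in $\ell$ and its derivatives. Thus $N^{-j}u_i^{(j)}/u_i\to(\mu_i\cdot\ell)^j$, and the limit is a Vandermonde determinant.
\end{proof}

We apply this to the line $L$ parametrised by $(z,1-z)$, $z\in\RR\setminus\{0,1\}$. Wronskians of monomials on $L$ also appear, for the purpose of upper bounds, in \cite{KPT15}.

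\begin{defi}\label{Def:Generic}
The configuration $(\mu_i)$ is {\bf generic} if its $M$ differences $\mu_j-\mu_i$, $i<j$, are non-zero and pairwise non-parallel. A difference $(\alpha,\beta)$ is {\bf special} if $\alpha\beta(\alpha+\beta)=0$.
\end{defi}

\begin{prop}\label{Prop:Line}
Let $(\mu_i)$ be generic, with $e$ special differences. There are $M-e$ disjoint arcs of $L$, depending only on $(\mu_i)$, which are inflected with respect to $\mm$ for all large $N$.
\end{prop}

\begin{proof}
On $L$ one has
$$(\alpha,\beta)\cdot\ell=\frac{\alpha-(\alpha+\beta)z}{z(1-z)}.$$
The numerator vanishes at $z=\alpha/(\alpha+\beta)$. This value depends bijectively on the direction $[\alpha:\beta]$, and it is $0$, $1$ or $\infty$ exactly for the special directions. So the limit in Lemma~\ref{Lem:Vandermonde} has $M-e$ zeros on $L$, all of them simple. Take small disjoint arcs around them.
\end{proof}

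\section{Curves of large genus with only real inflection points}\label{Sec:Exact}

\subsection{Choice of the monomials}\label{Subsec:Monomials}

Set
$$\mu_0=(0,0),\quad\mu_1=(1,0),\quad\mu_2=(\tfrac12,\tfrac12),\quad\mu_3=(0,\tfrac13).$$
Their differences have slopes $0,1,\infty,-1,-\frac13,\frac13$. Choose $\mu_4,\dots,\mu_r$ in the interior of $\triangle$ so that the whole configuration is generic. It has three special differences, one parallel to each side of $\triangle$.

For a large integer $n$, the numbers $N=6n+1$, $N'=3n+1$ and $N''=2n+1$ are pairwise coprime. Put
$$m_0=(0,0),\quad m_1=(N,0),\quad m_2=(N-N',N'),\quad m_3=(0,N''),$$
and for $i\geq4$ let $m_i$ be a lattice point nearest to $N\mu_i$. Then $m_i/N\to\mu_i$.

\begin{lemma}\label{Lem:Monomials}
For large $N$, the points $m_i$ lie in $N\triangle$, each side of $N\triangle$ contains exactly two of them, and they generate $\ZZ^2$.
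\end{lemma}

\begin{proof}
The first two assertions are clear. The minors of $(m_1,m_2,m_3)$ are $NN'$, $NN''$ and $(N-N')N''$. A prime dividing the first two divides $N$, so it does not divide the third.
\end{proof}

\subsection{Localisation at triangles and edges}\label{Subsec:Localisation}

Let $S\subset\ZZ^2$ be finite. A triangle of $\mathcal T$ is {\bf a triangle of $S$} if its vertices are in $S$. An {\bf inner edge of $S$} is an edge common to two triangles of $S$. The main step of the construction is the next statement, in which $N$ does not depend on $S$.

\begin{prop}\label{Prop:Localisation}
There is a value of $N$ satisfying Lemma~\ref{Lem:Monomials} with the following property. Let $S$ have $n_2$ triangles and $n_1$ inner edges. Then for small $t$ the curve $f_t=0$ contains $(M-3)n_2+2n_1$ disjoint inflected arcs, along which $df_t\neq0$.
\end{prop}

\begin{proof}
We choose first a small number $\delta$, then $N$, and finally $t$. Only the last choice depends on $S$.

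\smallskip
{\it Triangles.} The vertices of a triangle can be labelled so that $(p'-p,p''-p)$ is the standard basis of $\ZZ^2$ or its opposite. In the corresponding chart, the monomials $x^{m_i}$ become, up to constants, the monomials with exponents $\mm$ or $-\mm$. Proposition~\ref{Prop:Line} gives $M-3$ arcs of $L$ for each of the configurations $(\mu_i)$ and $(-\mu_i)$. We take $N$ large enough for them to be inflected. By (\ref{Eq:Chart}) and Lemma~\ref{Lem:Stability}, each triangle of $S$ then gives $M-3$ disjoint inflected arcs of $f_t=0$.

Our first condition on $\delta$ is that $0<\delta<1/10$ and that, on the above arcs of $L$,
\begin{equation}\label{Eq:Delta1}
\min(1,|z|,|1-z|)>4\delta\max(1,|z|,|1-z|).
\end{equation}

\smallskip
{\it Edges.} Let $pq$ be an inner edge, and let $v$ and $v'=p+q-v$ be the third vertices of the adjacent triangles. Use the coordinates
$$X=-\frac{c_qx^q}{c_px^p},\qquad Y=\frac{c_vx^v}{c_px^p}.$$
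For each of the three edge directions, (\ref{Eq:Viro}) gives $c_vc_{v'}=-t\,c_pc_q$. Therefore
\begin{equation}\label{Eq:Edge}
f_t/(c_px^p)=1-X+Y+tX/Y+Q_t(X,Y),
\end{equation}
where $Q_t$ collects the remaining terms. Consider the real domain
$$1/2\leq X\leq2,\qquad t/\delta\leq|Y|\leq\delta.$$
The absolute value of a term of $Q_t$ on this domain is largest where $|Y|=\delta$ or $|Y|=t/\delta$. These two sets are fixed compact subsets of the torus in the charts of the two triangles. By (\ref{Eq:Chart}), every term of $Q_t$ thus tends uniformly to $0$ on the domain, and so does $\partial Q_t/\partial X$.

For small $t$, the right-hand side of (\ref{Eq:Edge}) is then positive at $X=1/2$, negative at $X=2$, and has negative derivative in $X$. Its zero set in the domain is the graph of a function $X(Y)$, and $|X-1|\leq3\delta$. This graph consists of two arcs, one for each sign of $Y$. We parametrise them by $s=\log|Y|$ and show that both are inflected.

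Fix one of them, let $\epsilon=\pm1$ be the sign of $Y$ on it, and put $\sigma=d\log X/ds$. Near the end $|Y|=\delta$ the curve tends to $X=1+Y$. Near the other end, in the coordinates $(X,Y/t)$, it tends to $X=1/(1-t/Y)$. The values of $\sigma$ on these limit curves at the two ends are
\begin{equation}\label{Eq:Slopes}
\frac{\epsilon\delta}{1+\epsilon\delta}\qquad\text{and}\qquad\frac{-\epsilon\delta}{1-\epsilon\delta}.
\end{equation}
They have opposite signs and absolute values less than $2\delta$.

Write $\mu_j-\mu_i=A_{ij}(q-p)+B_{ij}(v-p)$. By Lemma~\ref{Lem:Vandermonde}, on each limit curve
\begin{equation}\label{Eq:Product}
N^{-M}w\longrightarrow\prod_{i<j}(A_{ij}\sigma+B_{ij}).
\end{equation}
Exactly one difference is parallel to $q-p$, so exactly one $B_{ij}$ vanishes. Our second condition on $\delta$ is that $2\delta|A_{ij}|<|B_{ij}|$ for all the other pairs. Then exactly one factor of (\ref{Eq:Product}) changes sign between the two values (\ref{Eq:Slopes}), and none vanishes at them.

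Up to translation there are finitely many labelled edges in $\mathcal T$. So $\delta$, and then $N$, can be chosen once and for all so that $w$ has opposite signs at the two ends on the limit curves. Lemma~\ref{Lem:Stability}, applied near each end, gives the same signs on $f_t=0$ for small $t$.

\smallskip
{\it Disjointness.} At a point of the torus, consider the exponents whose term in $f_t$ is at least $3\delta$ times the largest term, in absolute value. On an arc given by a triangle, they are the three vertices of this triangle, by (\ref{Eq:Chart}) and (\ref{Eq:Delta1}). On an arc given by an edge, they are the two ends of this edge, by (\ref{Eq:Edge}). Hence arcs coming from different cells do not meet.
\end{proof}

\subsection{The embedding}\label{Subsec:Embedding}

It remains to compare the number of arcs with the degree of the Wronskian.

\begin{thm}\label{Thm:Exact}
For every $r\geq3$ there are an integer $N$ and $r+1$ monomials of degree $N$ in three variables with the following property. For every $k\geq1$, they embed some non-singular plane $M$-curve $C$ of degree $k$ as a non-degenerate curve in $\PP^r$, of degree $Nk$ and genus $(k-1)(k-2)/2$, all of whose inflection points are real.
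\end{thm}

\begin{proof}
Take $N$ from Proposition~\ref{Prop:Localisation}, and homogenise the monomials $u_i=x^{m_i}$ in degree $N$. Let $C$ be the curve of Proposition~\ref{Prop:Harnack} for small $t$. Denote by $C^\circ$ its part in the torus, and by $B=C\setminus C^\circ$ the set of its $3k$ points on the coordinate lines. These points are real.

The set $k\triangle\cap\ZZ^2$ has $k^2$ triangles and $3k(k-1)/2$ inner edges. By Proposition~\ref{Prop:Localisation}, the $M$-differential $\widetilde W=W/(u_0\cdots u_r)$ is not identically zero, and the number of its distinct real zeros on $C^\circ$ is at least
$$(M-3)k^2+3k(k-1)=Mk^2-3k.$$

On the other hand, $\widetilde W$ has no pole on $C^\circ$. At a point $p\in B$, exactly two of the functions $u_i$ have minimal order, by Lemma~\ref{Lem:Monomials}. Let $h_p\geq1$ be the integer attached to this pair in Lemma~\ref{Lem:Order}. Since $2g-2=k(k-3)$, the number of complex zeros of $\widetilde W$ on $C^\circ$, counted with multiplicities, is at most
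$$Mk(k-3)+\sum_{p\in B}(M-h_p)=Mk^2-\sum_{p\in B}h_p\leq Mk^2-3k.$$
So all the zeros of $\widetilde W$ on $C^\circ$ are real and simple, and $h_p=1$ for every $p\in B$. The inflection points of $\phi=[u_0:\dots:u_r]$ are among these zeros and the points of $B$. Hence they are real.

Let us check that $\phi$ is an embedding. It embeds $C^\circ$ in the torus of $\PP^r$, because $m_0=0$ and the $m_i$ generate $\ZZ^2$. It is an immersion at $p\in B$, because $h_p=1$. The point $\phi(p)$ has exactly two non-zero coordinates, and their indices determine the coordinate line of $\PP^2$ containing $p$. Their ratio is a non-zero power of the coordinate of $p$ on this line. As these coordinates have distinct absolute values, $\phi$ is injective.

Finally, the homogenised monomials have no common zero on $C$, so the image has degree $Nk$.
\end{proof}

\begin{rem}
In terms of the degree $d=Nk$, the genus is asymptotic to $d^2/(2N^2)$. Castelnuovo's bound is asymptotic to $d^2/(2r-2)$, so the order of growth cannot be improved.
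\end{rem}

\section{Complete intersections}\label{Sec:CI}

The curves of this section are defined by equations in the torus of $\PP^r$ itself. The large exponents will come from a change of basis in its lattice of monomials.

\subsection{The root lattice}\label{Subsec:Lattice}

Let $e_0,\dots,e_r$ be the standard basis of the Euclidean space $\RR^{r+1}$. Let $V$ be the hyperplane $\sum\xi_i=0$ and $\Lambda=V\cap\ZZ^{r+1}$. The {\bf roots} $\pm(e_i-e_j)$ correspond to the edges of the complete graph on $\{0,\dots,r\}$. A set of $r$ roots is linearly independent if and only if it forms a spanning tree, and it is then a basis of $\Lambda$.

We measure volumes in $V$ using the coordinates $\xi_1-\xi_0,\dots,\xi_r-\xi_0$. The differences along any other spanning tree define the same measure. In these coordinates the basis $(e_i-e_0)$ has determinant $r+1$, so $\Lambda$ has covolume $r+1$.

We need some faces of the Voronoi cell of $\Lambda$ (see \cite[Chapter 21]{CS99}).

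\begin{defi}\label{Def:Cells}
The {\bf standard edges} are the sets $\sigma=\{0,e_i-e_j\}$, $i<j$. The dual face of such an edge is
$$\check\sigma=\{\xi\in V\mid \xi_i-\xi_j=1,\ \ \xi_j<\xi_h<\xi_i\text{ for }h\neq i,j\}.$$
The {\bf standard triangles} are the sets $\sigma=\pm\{0,e_i-e_j,e_i-e_k\}$, $i<j<k$. The dual face of such a triangle is
$$\check\sigma=\pm\{\xi\in V\mid \xi_i-\xi_j=\xi_i-\xi_k=1,\ \ \xi_j<\xi_h<\xi_i\text{ for }h\neq i,j,k\}.$$
\end{defi}

No two of these edges and triangles are translates of one another.

\begin{lemma}\label{Lem:Nearest}
If $\xi\in\check\sigma$, the set of points of $\Lambda$ nearest to $\xi$ is $\sigma$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the mean of the largest and the smallest coordinates of $\xi$, so that $|\xi_h-\lambda|\leq1/2$ for all $h$. For $\alpha\in\Lambda$ we have
$$|\xi-\alpha|^2-|\xi|^2=\sum_h\alpha_h\big(\alpha_h-2(\xi_h-\lambda)\big).$$
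Each term is non-negative. It vanishes only if $\alpha_h=0$ or $\alpha_h=2(\xi_h-\lambda)=\pm1$. Since $\sum\alpha_h=0$, all the terms vanish exactly when $\alpha\in\sigma$.
\end{proof}

\begin{defi}\label{Def:Type}
A {\bf type} is a sequence $(\sigma_1,\dots,\sigma_{r-1})$ made of one standard triangle and $r-2$ standard edges, whose $r$ non-zero vectors are linearly independent.
\end{defi}

Given a type, denote by $\epsilon_1,\epsilon_2$ the two roots of its triangle, and by $\epsilon_3,\dots,\epsilon_r$ the roots of its edges. They form a basis of $\Lambda$. The first two coordinates in this basis define the {\bf projection} $\pi:\Lambda\to\ZZ^2$ of the type.

\subsection{Choice of a basis}\label{Subsec:Basis}

\begin{lemma}\label{Lem:Basis}
There is a basis $m_1,\dots,m_r$ of $\Lambda$ such that, for the projection $\pi$ of every type, the line $L$ contains $M$ disjoint arcs which are inflected with respect to $(0,\pi(m_1),\dots,\pi(m_r))$.
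\end{lemma}

\begin{proof}
Identify $\Lambda$ with $\ZZ^r$. Since $r\geq3$, there is a nilpotent integer $r\times r$ matrix $J$ of rank $2$: put $1$ in positions $(1,2)$ and $(2,3)$, and $0$ elsewhere.

Fix $\pi$. Say that $(A,B)\in SL_r(\RR)^2$ is good for $\pi$ if the origin and the columns of $\pi AJB$ form a generic configuration without special differences. This condition is the non-vanishing of a polynomial in $(A,B)$.

Good pairs exist. Indeed, take a $2\times r$ matrix $H$ whose columns, together with the origin, form such a configuration, and a linear section $\iota$ of $\pi$. The matrix $\iota H$ has rank $2$, so it equals $AJB$ for some invertible $A$ and $B$. Both determinants can be made equal to $1$, because $J$ has a zero row and a zero column.

The variety $SL_r\times SL_r$ is irreducible, its integer points are Zariski dense, and there are finitely many types. Hence some $(A,B)\in SL_r(\ZZ)^2$ is good for all of them. For every integer $N$, the columns of $A(I+NJ)B$ form a basis of $\Lambda$. After division by $N$ they tend to the columns of $AJB$. Proposition~\ref{Prop:Line} gives the result for $N$ large.
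\end{proof}

We fix such a basis, and set $P=\conv(0,m_1,\dots,m_r)$. This simplex depends only on $r$, and $\vol P=(r+1)/r!$.

\subsection{Counting the vertices}\label{Subsec:Counting}

Let $d_1,\dots,d_{r-1}$ be positive integers, $d=d_1\cdots d_{r-1}$ their product, and $d_{\min}$ their minimum. Fix a half-open fundamental parallelepiped $D$ of $\Lambda$. Let $c$ be a constant greater than $\sup_{o\in D}|o|$ plus the covering radius of $\Lambda$. Let $U$ be the set of points of $P$ at distance at least $c/d_{\min}$ from its boundary. There is a constant $K$, depending only on $r$, such that
\begin{equation}\label{Eq:Volume}
\vol U/\vol P\geq1-K/d_{\min}.
\end{equation}

\begin{defi}\label{Def:Vertex}
Let $o=(o_1,\dots,o_{r-1})\in D^{r-1}$. A point $v\in U$ is a {\bf vertex} of type $(\sigma_1,\dots,\sigma_{r-1})$ if there are $\beta_l\in\Lambda$ such that
$$d_lv-o_l\in\beta_l+\check\sigma_l\qquad\text{for }l=1,\dots,r-1.$$
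\end{defi}

By Lemma~\ref{Lem:Nearest}, $\beta_l+\sigma_l$ is the set of lattice points nearest to $d_lv-o_l$. So $v$ determines its type and the $\beta_l$. By the choice of $c$, the set $\beta_l+\sigma_l$ is contained in $d_lP$. Conversely, the type and the $\beta_l$ impose $r$ independent linear equations on $v$. Thus there are finitely many vertices.

\begin{prop}\label{Prop:Count}
For some $o$, the number of vertices is at least
$$\frac{\vol U}{\vol P}\;d\,(d_1+\dots+d_{r-1}).$$
\end{prop}

\begin{proof}
We show that this is the mean number of vertices over $o\in D^{r-1}$. Fix a type whose triangle is $\sigma_j$, and consider the affine map
$$\Phi:U\times\check\sigma_1\times\dots\times\check\sigma_{r-1}\to V^{r-1},\qquad
(v,\xi^1,\dots,\xi^{r-1})\mapsto(d_lv-\xi^l)_l.$$
The underlying affine spaces both have dimension $r(r-1)$.

On the $l$-th copy of $V$, take as coordinates the scalar products with the non-zero vectors of $\sigma_l$, together with the remaining differences of coordinates which identify $\check\sigma_l$ with an open unit cube. These are differences along a spanning tree. The scalar products are constant on $\check\sigma_l$, so the corresponding components of $\Phi$ depend only on $v$, and the matrix of $\Phi$ is block triangular. Since $\epsilon_1,\dots,\epsilon_r$ form a spanning tree, its determinant is $\pm d\,d_j$. Therefore $\Phi$ is injective, and its image has volume $d\,d_j\vol U$.

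The vertices of this type correspond bijectively to the points of $o+\Lambda^{r-1}$ in the image of $\Phi$. Their mean number is thus
$$\frac{d\,d_j\vol U}{(r+1)^{r-1}}.$$

It remains to count the types with triangle in position $j$. There are $2\binom{r+1}{3}$ standard triangles. The edges must form a spanning forest with three trees, each containing one of the three indices of the triangle. By Cayley's formula there are $3(r+1)^{r-3}$ such forests, and the edges of each can be ordered in $(r-2)!$ ways. The number of types is
$$2\binom{r+1}{3}\cdot3(r+1)^{r-3}\cdot(r-2)!=r!\,(r+1)^{r-2}.$$
Together they contribute $d\,d_j\,r!\vol U/(r+1)=d\,d_j\vol U/\vol P$. Summing over $j$ ends the proof.
\end{proof}

\subsection{Construction of the curve}\label{Subsec:Construction}

\begin{thm}\label{Thm:CI}
For every $r\geq3$ there is a constant $K$ with the following property. Let $d_1,\dots,d_{r-1}\geq2$, and let $\mathcal I$ be the number of complex inflection points, counted with their weights, of a non-singular complete intersection of this multidegree in $\PP^r$. Then some non-singular real complete intersection of this multidegree has at least
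$$\Big(1-\frac{K}{\min_i d_i}\Big)\,\mathcal I$$
distinct real inflection points.
\end{thm}

\begin{proof}
We may assume $d_{\min}>K$. By adjunction, $2g-2=d(\sum d_l-r-1)$. So (\ref{Eq:Plucker}) gives
\begin{equation}\label{Eq:Total}
\mathcal I=Md\sum d_l-(M-1)(r+1)d\leq Md\sum d_l.
\end{equation}

Consider the torus whose monomials are the $y^\alpha$, $\alpha\in\Lambda$. Identify it with the torus of $\PP^r$ through the affine coordinates $x_i=y^{m_i}$. Polynomials of degree at most $d_l$ in $x$ are then the Laurent polynomials in $y$ supported in $d_lP$. Take $o$ from Proposition~\ref{Prop:Count} and set
$$F_{l,t}=\sum_{\alpha\in d_lP\cap\Lambda}t^{|\alpha+o_l|^2/(2d_l)}\,y^\alpha,\qquad l=1,\dots,r-1.$$

Let $v$ be a vertex. Rescale the torus by substituting $t^{-v\cdot\alpha}y^\alpha$ for $y^\alpha$. Up to a term independent of $\alpha$, the exponent of $t$ in $F_{l,t}$ becomes
$$|\alpha-(d_lv-o_l)|^2/(2d_l).$$
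It is minimal exactly on $\beta_l+\sigma_l$. After dividing each equation by $y^{\beta_l}$ and by a power of $t$, the system therefore tends, as $t\to0$, to
$$1+y^{\epsilon_1}+y^{\epsilon_2}=0,\qquad1+y^{\epsilon_3}=\dots=1+y^{\epsilon_r}=0.$$
The $y^{\epsilon_i}$ are coordinates on the torus. So these equations have independent differentials, and they define the real line
$$y^{\epsilon_1}=-z,\qquad y^{\epsilon_2}=z-1,\qquad y^{\epsilon_3}=\dots=y^{\epsilon_r}=-1.$$
On this line $y^{m_i}=\pm z^a(1-z)^b$, where $(a,b)=\pi(m_i)$. By Lemma~\ref{Lem:Basis}, it contains $M$ disjoint arcs which are inflected with respect to $(0,m_1,\dots,m_r)$.

Rescaling does not affect the property of being inflected. By Lemma~\ref{Lem:Stability}, each vertex thus gives $M$ disjoint inflected arcs of $F_{1,t}=\dots=F_{r-1,t}=0$ for small $t$. On the arcs given by $v$, the quantity $\log|y^\alpha|/\log(1/t)$ tends uniformly to $v\cdot\alpha$ for each $\alpha$. Hence arcs given by different vertices are disjoint for small $t$.

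Fix such a $t$. The systems which define a non-singular complete intersection in $\CC\PP^r$ form a non-empty Zariski open set, so an arbitrarily small real perturbation of our system belongs to it. By Lemma~\ref{Lem:Stability} again, all the arcs persist. They carry at least $Md\sum d_l\cdot\vol U/\vol P$ distinct real inflection points, and we conclude with (\ref{Eq:Volume}) and (\ref{Eq:Total}).
\end{proof}

\begin{rem}
The step which fails in the plane is Lemma~\ref{Lem:Basis}. If $G_N\in SL_r(\ZZ)$ and $G_N/N$ converges, the limit is singular. For $r=2$ its columns are then collinear, and they cannot form a generic configuration.
\end{rem}

\section{Complements}\label{Sec:Complement}

\subsection{Surfaces of fixed degree}\label{Subsec:Fixed}

In $\PP^3$ it is not necessary for both degrees to grow.

\begin{prop}\label{Prop:Fixed}
There is an integer $s$ such that, for all large $k$, some non-singular real complete intersection of bidegree $(s,k)$ in $\PP^3$ has $6sk^2-O(k)$ distinct real inflection points, out of $6sk^2+O(k)$ complex ones.
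\end{prop}

\begin{proof}
Take $r=3$ and the points $m_0,\dots,m_3$ of Proposition~\ref{Prop:Localisation}. Let $\Pi$ be their convex hull and $s$ twice its area. The monomials $x^{m_i}$ embed $(\CC^*)^2$ in $\PP^3$. The closure of the image is a surface of degree $s$, defined by a binomial $F$ whose differential does not vanish on this image.

Let $S$ be the set of sums of $k$ of the points $m_i$. The polynomial $f_t$ of (\ref{Eq:Viro}) is the pull-back of a real form $G$ of degree $k$. A theorem of Khovanskii (\cite{Kh92}) states that if a finite set contains $0$ and generates the lattice, then its $k$-fold sum contains every lattice point of the $k$-th dilate of its convex hull which is farther from the boundary than some constant independent of $k$. So $S$ has $sk^2-O(k)$ triangles and $\frac32sk^2-O(k)$ inner edges.

Since $M=6$, Proposition~\ref{Prop:Localisation} gives $6sk^2-O(k)$ disjoint inflected arcs of $F=G=0$, along which the intersection is transverse. They persist when $(F,G)$ is perturbed into a non-singular complete intersection. The complex count is given by (\ref{Eq:Total}).
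\end{proof}

\subsection{What remains open}\label{Subsec:Open}

Theorem~\ref{Thm:CI} is asymptotic: we do not know whether a complete intersection of large multidegree can have only real inflection points. In Theorem~\ref{Thm:Exact} the inflection points in the torus are simple, but the $3k$ points on the coordinate lines have higher weight, and we have not shown that they can be split into simple real ones. Finally, our constants depend on $r$. The results therefore say nothing about the number of real Weierstrass points, where $r=g-1$ grows with the genus.

\end{document}
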